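# A rigorous analysis of the stripe transition in the 2D $J_1-J_2$ XY model near $J_2=J_1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical $J_1-J_2$ XY model on the square lattice, with $J_1=1$ and $J_2=\frac12+\delta$. We prove that for every sufficiently small $\delta>0$ the stripe order is lost through a first-order transition. At the transition, two stripe states coexist with a state whose local order is ferromagnetic, although the ferromagnet is not a ground state. The transition temperature satisfies
$$T_c\sim\left(2^{14}\pi^2/27\right)^{1/4}\,\delta^{3/4}\,[\ln(1/\delta)]^{-1/2}\qquad(\delta\to0).$$
The mechanism is an anharmonic order-by-disorder effect, which makes the free energy a strictly concave function of the density of domain walls. We control it by chessboard estimates and by matching upper and lower bounds on the free energy.

PACS numbers: 05.50.+q, 75.10.Hk, 05.70.Fh

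## I. Introduction

Many frustrated planar magnets have a discrete $Z_2$ symmetry besides the $U(1)$ symmetry of the spins. The best known is Villain's fully frustrated XY model [1]. On heating, the two orders may disappear at separate Kosterlitz–Thouless (KT) and Ising transitions, at a single continuous transition, or at a first-order one. For the fully frustrated model, domain-wall arguments [2] and large simulations [3] support the first possibility.

The situation is less clear for the $J_1-J_2$ XY model,
$$H=-J_1\sum_{\langle i,j\rangle}\mathbf S_i\cdot\mathbf S_j+J_2\sum_{\langle\langle k,l\rangle\rangle}\mathbf S_k\cdot\mathbf S_l .\tag{1}$$
Here the $\mathbf S_i$ are planar unit vectors, and the sums run over the edges and the plaquette diagonals of the square lattice. For $J_2<J_1/2$ the ground state is ferromagnetic. For $J_2>J_1/2$ it consists of two antiferromagnetic sublattices with a free relative angle, and harmonic fluctuations select horizontal or vertical stripes [4].

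Following a mapping to the Ising-XY model [5], Loison and Simon [6] simulated (1) at $J_2/J_1=0.7$. They found two nearby transitions with non-Ising effective exponents, and suggested that the exponents vary with $J_2/J_1$. The most complete phase diagram to date is the tensor-network study of Song, Nuomin and Kawashima [7]. It confirms the two transitions at $0.7$. For $0.5<J_2/J_1<0.501$ it reports a single first-order transition to a disordered phase, but the authors cannot exclude a continuous transition there and leave its origin open. A competition between Néel and stripe order near $J_2=J_1/2$ has also been seen numerically for Heisenberg spins [8].

On the rigorous side, Biskup, Chayes and Kivelson [9] proved stripe order at low temperature for each fixed $J_2/J_1>1/2$ (see also [10]). Their harmonic analysis does not locate the transition. To our knowledge, the order of the transition has not been established for any value of the couplings.

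We determine both the order and the position of the transition when $J_2/J_1$ is close to $1/2$. This proves the first-order segment proposed in [7], at its low-temperature end. It also shows that the phase on the other side of that end is locally ferromagnetic.

Section II rewrites the model and explains the mechanism. Section III states the theorem and derives it from three free-energy bounds, and Section IV discusses it. The bounds are proved in the appendix.

## II. The $J_1-J_2$ XY and plaquette models

We take $J_1=1$ and $J_2=\frac12+\delta$ with $\delta\ge0$, and regard spins as complex numbers $S=e^{i\theta}$. For the plaquette $p$ with lower left corner $(x,y)$, put
$$\square_pS=S_{x,y}-S_{x+1,y}-S_{x,y+1}+S_{x+1,y+1},$$
$$\nu_p=\tfrac18\left(|S_{x,y}+S_{x+1,y+1}|^2+|S_{x+1,y}+S_{x,y+1}|^2\right)\in[0,1].$$
Expanding the squares gives, up to a constant,
$$\frac HT=\frac1{2t}\sum_p|\square_pS|^2+h\sum_p\nu_p,\qquad t=2T,\quad h=\frac{4\delta}T .\tag{2}$$
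We write $\ell=\ln(1/t)$ and $K(k)=4\sin^2(k/2)$.

The following heuristic picture guides the proofs but is not used in them. At $\delta=0$, every configuration $S_{x,y}=\tau_y=\pm1$ is a ground state. Call a row of plaquettes across which $\tau$ changes sign a *wall*, and let $w$ be the density of walls. The ferromagnet has $w=0$ and the stripe state has $w=1$. Parametrize the fluctuations by
$$S_{x,y}=\tau_y\cos\varphi_{x,y}+i\sin\varphi_{x,y}.\tag{3}$$
The harmonic energy $\sum(\square\varphi)^2/2t$ is that of the XY-plaquette model [11], and it does not depend on the walls. It vanishes on both axes of the Brillouin zone, so the quartic terms matter.

Each wall plaquette carries the quartic energy $2\varphi^2(\partial_x\varphi)^2/t$. As for the $x^2y^2$ potential [12], this energy competes with the entropy lost by confining the two factors. If their mean squares are $U$ and $V$, the free energy per site, divided by $T$, is about
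$$\frac t{8V}+\frac{t\ell^2}{72\pi^2U}+\frac{2wUV}t+(1-w)h .$$
Its minimum over $U,V$ is $w^{1/3}\sigma+(1-w)h$, where
$$\sigma=\left(\frac{3t\ell^2}{32\pi^2}\right)^{1/3}.\tag{4}$$
This is strictly concave in $w$, so $w$ should jump from $0$ to $1$ at $h\simeq\sigma$.

We shall need the scales
$$V_0=\frac{3t}{8\sigma},\quad U_0=\frac{t\ell^2}{24\pi^2\sigma},\quad\sqrt{\mu_0}=\frac{4\sigma}3,\quad\sqrt{\lambda_0}=\frac{4\pi\sigma}\ell .$$
They satisfy
$$\frac{\sqrt{\mu_0}}2=\frac{\ell\sqrt{\lambda_0}}{6\pi}=\frac{2\sigma}3,\qquad\frac{\mu_0V_0}{2t}=\frac{\lambda_0U_0}{2t}=\frac{2U_0V_0}t=\frac\sigma3 .\tag{5}$$

## III. Rigorous analysis

Throughout, $C$ and $c$ are positive absolute constants, and $o(\cdot)$ refers to $(t,\delta)\to(0,0)$. The infinite-volume limit is always taken first. A *state* is a translation-invariant Gibbs measure on $\mathbb Z^2$.

### A. Observables

The $Z_2$ order parameter is the chirality of [6],
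$$\kappa_p=\tfrac14(\mathbf S_{x,y}-\mathbf S_{x+1,y+1})\cdot(\mathbf S_{x+1,y}-\mathbf S_{x,y+1}).$$
It equals $\pm1$ in the two stripe ground states, and $|\kappa_p|\le1-\nu_p$ always.

For an edge $e=ij$, let $s_e=|\sin(\theta_i-\theta_j)|$. Set $\gamma=t^{1/30}+\delta^{1/10}$. A plaquette is *regular* if $|\square_pS|\le t^{0.49}$ and $s_e\le\gamma$ on its four edges.

The two spins of each edge of a regular plaquette are nearly parallel or nearly antiparallel. In the second case we call the edge *reversed*. The chords $d_e=|S_i-S_j|$ of opposite edges of any plaquette obey
$$|d_e-d_{e'}|\le|\square_pS| .\tag{6}$$
So in a regular plaquette, opposite edges are both reversed or both not. All four cannot be reversed, since then $|\square_pS|\simeq4$. This leaves three *types*:

- $F$: no edge is reversed, and $\nu_p=1-O(\gamma^2)$.
- $S_+$: the vertical edges are reversed, and $\kappa_p=1-O(\gamma^2)$.
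- $S_-$: the horizontal edges are reversed, and $\kappa_p=-1+O(\gamma^2)$.

### B. Method

We work on an $N\times N$ torus, where $N$ is a multiple of twice every block side used below. With $H/T$ as in (2), define
$$Z(\mathcal A)=\int_{\mathcal A}e^{-H/T}\prod_i\frac{d\theta_i}{\sqrt{2\pi t}},\qquad\Pi(\mathcal A)=\limsup_{N\to\infty}N^{-2}\ln Z(\mathcal A).$$
We write $\Pi$ for the unconstrained pressure, and $\Pi_0(\mathcal A)$ for the value at $h=0$. Clearly $\Pi(\mathcal A)\le\Pi_0(\mathcal A)$.

The energy (2) is a sum of symmetric plaquette terms, so the torus measure is reflection positive across every horizontal or vertical line of sites. Let $\mathcal A$ be an event on a block of $a\times b$ plaquettes. Tile the torus by successive reflections of the block, and let $\mathcal A^*$ be the event that every tile shows the reflected copy of $\mathcal A$. Put $z(\mathcal A)=\mathrm{Prob}(\mathcal A^*)^{ab/N^2}$. We use two standard facts [13,14].

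- *Chessboard estimate.* The probability that $n$ given tiles show their copies of $\mathcal A$ is at most $z(\mathcal A)^n$.
- *Subadditivity.* $z(\mathcal A\cup\mathcal A')\le z(\mathcal A)+z(\mathcal A')$.

Note that $\limsup_N z(\mathcal A)=\exp\{ab[\Pi(\mathcal A^*)-\Pi]\}$. The use of these facts to prove a first-order transition goes back to Kotecký and Shlosman [15], and their use for order by disorder follows [9].

### C. Phase diagram

**Theorem.** *For every $\varepsilon\in(0,\frac14)$ there are $T_0,\delta_0>0$ and a continuous function $\delta_c:(0,T_0]\to(0,\delta_0)$ such that the following hold for $T\le T_0$ and $0\le\delta\le\delta_0$.*

1. *If $\delta\le\delta_c(T)$, there is a state with $\langle\nu\rangle\ge1-\varepsilon$ and $\langle\mathbf S_i\cdot\mathbf S_j\rangle\ge1-\varepsilon$ on every edge. If $\delta<\delta_c(T)$, every state has $\langle\nu\rangle\ge1-\varepsilon$, and hence $\langle|\kappa|\rangle\le\varepsilon$.*
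2. *If $\delta\ge\delta_c(T)$, there are two states with $\pm\langle\kappa\rangle\ge1-\varepsilon$. If $\delta>\delta_c(T)$, every state has $\langle\nu\rangle\le\varepsilon$.*
3. *As $T\to0$,*
$$\delta_c(T)\sim\left(\frac3{2^{10}\pi^2}\right)^{1/3}T^{4/3}\,[\ln(1/T)]^{2/3}.\tag{7}$$

In particular, three states coexist on the curve $\delta=\delta_c(T)$, and the free energy has a kink in $J_2$ there.

**Corollary.** *Fix a small $\delta>0$. Let $T_c^-\le T_c^+$ be the smallest and largest solutions of $\delta_c(T)=\delta$ in $(0,T_0]$. The two stripe states exist for all $T\le T_c^-$, and every state has $\langle|\kappa|\rangle\le\varepsilon$ for $T_c^+<T\le T_0$. The three states coexist at $T_c^\pm$, and*
$$T_c^\pm\sim\left(\frac{2^{14}\pi^2}{27}\right)^{1/4}\frac{\delta^{3/4}}{\sqrt{\ln(1/\delta)}}\qquad(\delta\to0).\tag{8}$$
*For almost every such $\delta$, the latent heat at $T_c^\pm$ is nonzero.*

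### D. Free energies

Let $f(s)=s$ for $s\ge t^{1/5}$, and $f(s)=0$ otherwise. Our first bound says that non-collinear spins have a cost linear in the angle.

**Proposition 1.** *For every $s\ge0$,*
$$\Pi_0\Big(\sum_{e\ \mathrm{vertical}}f(s_e)\ge sN^2\Big)\le-\frac s4+Ct .$$
*The same holds for horizontal edges.*

**Proposition 2.** *We have $\Pi\ge-\min(h,\sigma)-o(h+\sigma)$ and $\Pi\ge-C(\sigma+\delta^{1/3})$.*

Let $\Omega_0$ be the event that all plaquettes have type $F$, and $\Omega_1$ the event that all have type $S_+$. Let $\Omega_{1/2}$ be the event that the rows of plaquettes have types $F,S_+,S_+,F$, repeated periodically. Proposition 1 with $s=0$ gives
$$\Pi(\Omega_w)\le-(1-w)h+o(h+\sigma).\tag{9}$$
The main estimate improves (9).

**Proposition 3.** *For $h\le4\sigma$ and $w\in\{\frac12,1\}$,*
$$\Pi(\Omega_w)\le-(1-w)h-w^{1/3}\sigma+o(\sigma).$$

These bounds imply that, for all small $t$ and $\delta$,
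$$\Pi(\Omega_{1/2})-\Pi\le-\sigma/4 .\tag{10}$$
For $h\le4\sigma$, use $\min(h,\sigma)\le(h+\sigma)/2$ and $2^{-1/3}-\frac12>\frac14$. For $h>4\sigma$, use (9) and Proposition 2.

### E. $Z_2$ symmetry

Let $L=\lceil t^{-2/5}\rceil$. A *defect* is one of the following events, or an image of one under a lattice symmetry.

- (D1) A plaquette has $|\square_pS|>t^{0.49}$.
- (D2) In an $L\times1$ block, all vertical edges have $s_e\ge\gamma/2$.
- (D3) In an $L\times2$ block, one row has type $F$ and the other has type $S_+$.

For large $N$, each defect satisfies $z\le q:=\exp(-t^{-0.01})$:

- For (D1), $\Pi\ge-1$ gives $z\le Ct^{-1/2}\exp(-t^{-0.02}/2)$.
- For (D2), Propositions 1 and 2 give $z\le e^{-L\gamma/10}$, since $\sigma+\delta^{1/3}=o(\gamma)$.
- For (D3), the reflected event is a translate of $\Omega_{1/2}$. So (10) gives $z\le e^{-L\sigma/3}$, and $L\sigma\ge t^{-1/15}$.

Call a $2L\times2L$ block *clean* if it contains no defect, and *dirty* otherwise.

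**All plaquettes of a clean block are regular and have the same type.** Since $s_e^2=d_e^2(1-d_e^2/4)$, inequality (6) and the absence of (D1) show that $s_e^2$ changes by at most $4Lt^{0.49}=o(\gamma^2)$ along a ladder of $L$ plaquettes. Every edge of the block is an end rung of such a ladder inside the block. An edge with $s_e>\gamma$ would therefore produce (D2), so all plaquettes are regular.

A reversed vertical edge now forces a whole row of type $S_+$, and a reversed horizontal edge forces a whole column of type $S_-$. These would cross, so at most one kind occurs. Finally, the absence of (D3) forbids adjacent rows or columns of different types.

**Dirty blocks are rare.** Fix a defect at a given position in a $2L\times2L$ block. Reflecting the block over the torus produces all translates of the defect by $4L\mathbb Z^2$. The chessboard estimate for the defect's own tiling then bounds its weight, as an event of the large block, by $q^{1/4}$. Subadditivity gives $z(\text{dirty})\le q_1:=CL^2q^{1/4}=o(1)$.

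The blocks with corners in $L\mathbb Z^2$ form four tilings. Any $n$ of them are thus all dirty with probability at most $q_1^{n/4}$. Neighbouring blocks overlap, so neighbouring clean blocks have the same type.

Suppose that two given blocks are not joined by a chain of clean blocks. Then there is a set of $n\ge1$ dirty blocks, connected through nearest or diagonal neighbours, that either lies within $n$ steps of one of the two or has $n\ge N/L$. There are at most $C^n$ such sets. Summing over $n$ gives, uniformly in $p,p'$ and large $N$,
$$\mathrm{Prob}(p,p'\text{ are regular and of the same type})\ge1-q_2,\qquad q_2=Cq_1^{1/4}.\tag{11}$$

**Proof of the Theorem.** Average (11) over $p$ and $p'$. With probability at least $1-\sqrt{q_2}$, a single type occupies a fraction at least $1-\sqrt{q_2}$ of the plaquettes. Choose $T_0,\delta_0$ so that $C(\gamma^2+\sqrt{q_2})\le\varepsilon$ throughout.

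At fixed $t$, the pressure is convex in $h$. So $m(h)=-\partial_h\Pi$ exists outside a countable set and is nonincreasing. Where it exists, the spatial average of $\nu_p$ converges to $m(h)$ in probability. Hence
$$m(h)\in[0,\varepsilon]\cup[1-\varepsilon,1].\tag{12}$$

Fix $\eta\in(0,1)$ and let $t$ be small. If $(1+\eta)\sigma\le h\le4\sigma$, then (9) and Proposition 2 give $\Pi(\Omega_0)-\Pi\le-\eta\sigma/2$. A given ladder of $L$ plaquettes then has type $F$ with probability at most $e^{-c\eta L\sigma}=o(1)$. Since dirty blocks are rare, a given plaquette has type $F$ with probability $o(1)$, so $m(h)=o(1)$.

If $h\le(1-\eta)\sigma$, Propositions 2 and 3 give $\Pi(\Omega_1)-\Pi\le-\eta\sigma/2$. The same argument, applied to $S_+$ and $S_-$, gives $m(h)=1-o(1)$.

By (12), $m$ therefore jumps across $(\varepsilon,1-\varepsilon)$ at a unique point $h_c$, and $h_c/\sigma\to1$. Setting $\delta_c=Th_c/4$ gives (7). In any state, $\langle\nu\rangle$ lies between the one-sided limits of $m$ [16]. This proves the statements about all states.

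Let $h>h_c$ be a point of differentiability. By symmetry, each of $S_+$ and $S_-$ is the dominant type with probability at least $1/3$. Condition on one of these events. The resulting measure is translation invariant, and its relative entropy with respect to the torus measure is at most $\ln3$. By the variational principle [16], its weak limits are states, and they have $\pm\langle\kappa\rangle\ge1-\varepsilon$. For $h<h_c$ we condition on the dominance of $F$ instead.

Limits of states are states, which extends existence to all the parameters claimed. It also gives continuity of $\delta_c$. Indeed, both kinds of state exist at any limit point of the curve, so that point lies on the curve. ∎

**Proof of the Corollary.** Only (8) and the latent heat need comment. Formula (8) follows by inverting (7), using $\ln(1/T)\sim\frac34\ln(1/\delta)$.

Put $\beta=1/t$, so that $h=8\beta\delta$. Take a state at a point $(\beta,\delta)$ of the curve and a state at a nearby point $(\beta',\delta')$ of the curve. Let $\nu,\nu'$ be their means of $\nu_p$. Let $E,E'$ be their means of $\frac12|\square_pS|^2+8\delta\nu_p$, which up to a constant is twice the energy per site at coupling $\delta$. Before our normalization by $\sqrt{2\pi t}$, the pressure is convex in $(\beta,h)$. Monotonicity of its subgradients gives
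$$(\beta'-\beta)(E'-E)+8\beta'(\delta'-\delta)(\nu'-\nu)\le0 .$$
We can choose the two states so that $\nu'-\nu$ has the sign of $\delta'-\delta$ and modulus at least $1/2$. Then $4\beta'|\delta'-\delta|\le|\beta'-\beta|\,|E'-E|$.

If there is no latent heat at $(\beta,\delta)$, all states there have the same $E$, and compactness gives $E'\to E$. Thus $\delta_c$ has derivative zero at this point. The values that a real function takes at points of zero derivative form a null set. ∎

## IV. Conclusion

The phase diagram near $T=0$, $J_2=J_1/2$ is as follows.

| Region | States | $\langle\nu\rangle$ | $\langle\kappa\rangle$ |
|---|---|---|---|
| $0\le\delta<\delta_c(T)$ | locally ferromagnetic | $\simeq1$ | $\simeq0$ |
| $\delta=\delta_c(T)$ | three coexist | jumps | jumps |
| $\delta_c(T)<\delta\le\delta_0$ | stripes | $\simeq0$ | $\simeq\pm1$ |

The jumps approach their largest possible size as $T\to0$. A line of continuous transitions with varying exponents, as considered in [6], therefore cannot describe the loss of stripe order all the way to $J_2=J_1/2$. The first-order behaviour comes from a third phase, the ferromagnet, which entropy stabilizes beyond its ground-state range. In particular, it is the phase selected at $J_2=J_1/2$ itself.

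Several questions remain open. We have not determined the decay of spin correlations, so we do not prove a KT transition. We have not shown that $T_c^-=T_c^+$, nor that $\langle\kappa\rangle$ vanishes exactly on the ferromagnetic side. The ratio $J_2/J_1=0.7$ is outside our range.

The error terms in (7) and (8) decay only through powers of logarithms, so these formulas should not be expected to fit present numerical data. At $\delta=10^{-3}$, formula (8) gives about $0.02$, against $0.066$ in [7].

## Appendix: Calculation of the bounds

### 1. Non-collinear spins (Proposition 1)

We first recall Mehler's kernel. For $A>|B|$, the kernel
$$(2\pi t)^{-1/2}\exp\{-[A(r^2+r'^2)-2Brr']/2t\}$$
has the positive eigenfunction $\exp(-\sqrt{A^2-B^2}\,r^2/2t)$. By Schur's test, its norm on $L^2(\mathbb R)$ is the corresponding eigenvalue,
$$\big(A+\sqrt{A^2-B^2}\big)^{-1/2}.\tag{13}$$

Fix unit spins $m,m'$ at angle $g$, and put $s=|\sin g|$. For unit spins $n,n'$, write $\zeta=n-m$ and $\zeta'=n'-m'$. Let $\mathcal K$ be the operator on $L^2(S^1)$ with kernel $(2\pi t)^{-1/2}e^{-|\zeta-\zeta'|^2/2t}$. We claim that
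$$\|\mathcal K\|\le e^{Ct-f(s)/4}.\tag{14}$$

Each row or column integral of the kernel has the form
$$(2\pi/t)^{1/2}e^{-(1+\rho^2)/2t}I_0(\rho/t),\qquad\rho\ge0 .$$
For $\rho\ge\frac12$ this is at most $(1+Ct)\rho^{-1/2}e^{-(1-\rho)^2/2t}\le1+C't$. For $\rho<\frac12$ it is exponentially small. Schur's test proves (14) when $s<t^{1/5}$.

Now let $s\ge t^{1/5}$. The part of the kernel with $|\zeta-\zeta'|>t^{0.45}$ has norm $O(t^{10})$, and we discard it. The points $\zeta,\zeta'$ lie on two unit circles that cross at $0$ and at $\zeta_*=-m-m'$. Elementary trigonometry gives
$$\big||\zeta+m'|^2-1\big|=|m-m'|\,|\zeta|\,|\zeta-\zeta_*|,\qquad|m-m'|\,|\zeta_*|=2s .$$
The left side of the first identity is at most $4|\zeta-\zeta'|$. Hence
$$\min(|\zeta|,|\zeta-\zeta_*|)\le4t^{0.45}/s=o(s).$$
Since $|\zeta_*|\ge s$, both points lie within $o(s)$ of the same crossing. The operator is thus a direct sum of two pieces, which are equivalent by reflection in the line of centres.

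Near $0$, write $n=me^{i\alpha}$ and $r=2\sin(\alpha/2)$, and similarly for $n'$. Then $\alpha,\alpha'=o(s)$ and
$$|\zeta-\zeta'|^2=r^2+r'^2-2rr'\cos\!\Big(g+\frac{\alpha'-\alpha}2\Big)\ge\Big(1-\frac{s^2}{10}\Big)(r^2+r'^2)-2rr'\cos g .$$
The Jacobian $d\alpha/dr$ is $1+o(s)$. By (13), the norm is at most $(1+o(s))(1+0.79s)^{-1/2}\le e^{-s/4}$. This proves (14).

Insert the factor $\exp[\frac14\sum_{e\text{ vertical}}f(s_e)]$ in the partition function at $h=0$. Drop the plaquettes that close the torus, and integrate the columns of spins from right to left. Given column $x$, the integral over column $x+1$ is a matrix element of a product of operators $\mathcal K$, one for each vertical edge of column $x$. By (14), it cancels the inserted factors of column $x$, up to $C_te^{CtN}$.

The total is at most $e^{CtN^2+O_t(N)}$, and Markov's inequality completes the proof. ∎

### 2. Lower bounds (Proposition 2)

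Use (3) with real $\varphi$. Since $\sum_{n\in\mathbb Z}e^{-\ell(\varphi+2\pi n)^4}\le1+t$, we obtain a lower bound on $Z$ by integrating each $\varphi$ over $\mathbb R$ with weight $e^{-\ell\varphi^4}/(1+t)$.

Apply Jensen's inequality with a centred Gaussian field of covariance $t/D(k)$. Write $K_j=K(k_j)$, $U=\mathbb E\varphi^2$ and $V=\mathbb E(\partial_x\varphi)^2$. With $\int$ denoting the average over the Brillouin zone,
$$\Pi\ge-\frac12\int\ln D+\frac12\int\frac{D-K_1K_2}D-\frac{\mathbb E|\square S|^2-\mathbb E(\square\varphi)^2}{2t}-h\,\mathbb E\nu-3\ell U^2-t.\tag{15}$$

*Ferromagnet.* Take $\tau\equiv1$ and $D=(K_1+t^{2/3})(K_2+t^{2/3})$. Then $\frac12\int\ln D\le t^{1/3}$, $U\le t^{1/3}$, $V\le t^{2/3}$, and $\chi:=\mathbb E(\square\varphi)^2\le t$. The Gaussian average is explicit:
$$\mathbb E|\square S|^2=4(1-e^{-V/2})^2+4e^{-V}(e^{\chi/4}-1)\le\chi+V^2+\chi^2 .$$
Therefore
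$$\Pi\ge-h-Ct^{1/3}=-h-o(\sigma).\tag{16}$$

*Stripes.* Take $\tau_y=(-1)^y$ and $D=K_1K_2+\mu_0K_1+\lambda$, with $\lambda=\lambda_0+\delta$. Put $\omega^2=\mu_0+\lambda/K(k)$. Integrating over $k_2$ gives
$$\frac12\int\ln D=\int_0^\pi\operatorname{arsinh}\frac\omega2\,\frac{dk}\pi\le\frac{\sqrt{\mu_0}}2+\frac{\sqrt\lambda}{2\pi}\Big(\ln\frac1{\sqrt\lambda}+C\Big),$$
$$V=t\int_0^\pi\frac{dk/\pi}{\omega\sqrt{4+\omega^2}},\qquad U=t\int_0^\pi\frac{dk/\pi}{\sqrt{\mu_0K+\lambda}\,\sqrt{(4+\mu_0)K+\lambda}}\le\frac{Ct\ln(1/\lambda)}{\sqrt\lambda}.$$
The second term of (15) equals $(\mu_0V+\lambda U)/2t$.

Let $c_{xy}$ be the covariance of $\varphi$ at separation $(x,y)$. For two sites at that separation, $\mathbb E\sin\varphi\sin\varphi'=e^{-U}\sinh c_{xy}$ and $\mathbb E\cos\varphi\cos\varphi'=e^{-U}\cosh c_{xy}$. Hence
$$\mathbb E|\square S|^2\le\mathbb E(\square\varphi)^2+2(c_{00}^2-c_{10}^2+c_{01}^2-c_{11}^2)+CU^3 .$$
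We have $c_{00}-c_{10}=V/2$, $|c_{01}-c_{11}|\le V/2$ and $|c_{xy}|\le U$. So the middle term is at most $4UV$. Also $\mathbb E\nu\le U$, which gives $h\,\mathbb E\nu\le8\delta U/t\le C\delta^{1/3}$.

Suppose first that $\delta\le\lambda_0/\ell$. Then $V\sim V_0$ by dominated convergence. In the integral for $U$, the integrand is $(1+o(1))/(2k\sqrt\lambda)$ on $[\ell\sqrt\lambda,\ell^{-2}]$, and the remaining range contributes $O(\ln\ell/\sqrt\lambda)$. Thus $U\sim U_0$. By (5), the first three terms of (15) total at least
$$\left(-\tfrac43+\tfrac23-\tfrac13-o(1)\right)\sigma .$$

If $\delta>\lambda_0/\ell$, then $\sigma=o(\delta^{1/3})$, and $U,V$ are smaller than at $\delta=0$. Each negative term of (15) is then $O(\delta^{1/3})$. In both cases,
$$\Pi\ge-(1+o(1))\sigma-C\delta^{1/3}.\tag{17}$$
Finally, $\delta^{1/3}\le(ht)^{1/3}\le(t/\sigma^2)^{1/3}(h+\sigma)=o(h+\sigma)$. So (16) and (17) prove the proposition. ∎

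### 3. Upper bound (Proposition 3)

Since $h\le4\sigma$, we have $\gamma\le2t^{1/30}$. On $\Omega_w$, the $h$-term of (2) is at least $[(1-w)h-o(\sigma)]N^2$. It therefore suffices to prove
$$\Pi_0(\Omega_w)\le-w^{1/3}\sigma+o(\sigma).\tag{18}$$

**Step 1: reduction to a Gaussian measure.** Use (3), with $\tau$ changing sign across the rows of type $S_+$ (the walls). On $\Omega_w$, the angle $\tau_y\varphi_{x,y}$ changes by $O(s_e)$ modulo $2\pi$ across each edge $e$. It has a unique real lift with small increments on the box $0\le x,y<N$, once $\varphi_{0,0}\in[0,2\pi)$ is fixed. This lift satisfies $|\varphi|\le CN$. Put
$$\alpha_{x,y}=\varphi_{x+1,y}-\varphi_{x,y},\qquad\psi_{x,y}=\tfrac12(\varphi_{x,y}+\varphi_{x,y+1}),$$
where $\psi$ is used only on walls. These quantities are fixed multiples of the small edge angles. They are therefore local functions of the spins, defined on the whole torus.

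In a plaquette, let $r,r'$ be the values of $2\sin(\alpha/2)$ on the two horizontal edges. Let $G$ be the mean of the two small vertical angles. Then, exactly,
$$|\square_pS|^2=(r'-r)^2\cos^2(G/2)+(r'+r)^2\sin^2(G/2).$$
Let $\bar\alpha_p,\bar\psi_p$ be the means over the two relevant edges, and let $s_p$ be the largest $s_e$ in $p$. On a wall, $|G|=2|\bar\psi_p|$. The last display gives
$$(1+Cs_p^2)\,|\square_pS|^2\ge(\square_p\varphi)^2+4\cdot\mathbf 1_{p\in\text{wall}}\,\bar\alpha_p^2\bar\psi_p^2 .\tag{19}$$

By Proposition 1, the configurations with $\sum_ef(s_e)\ge2t^{0.33}N^2$ have rate at most $-t^{0.33}/5$. Since $\sigma=o(t^{0.33})$, we can discard them in every estimate below.

For the other configurations, use $|\square_pS|^2\le t^{0.98}$ and $s_e^2\le t^{0.4}+\gamma f(s_e)$. The factor $1+Cs_p^2$ in (19) then changes $H/T$ per site by at most
$$Ct^{-0.02}\big(t^{0.4}+t^{1/30+0.33}\big)=o(\sigma).$$

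Drop the plaquettes outside the box. Take as variables the values of $\varphi$ on the first row and column, together with the $\square_p\varphi$. The Jacobian is $1$, and the boundary values contribute $e^{O_t(N\ln N)}$. So for $\mathcal A\subset\Omega_w$, up to $o(\sigma)$ and the discarded configurations, $\Pi_0(\mathcal A)$ is at most the exponential rate of
$$\sup_{\text{boundary values}}\mathbb E\Big[\mathbf 1_{\mathcal A}\exp\Big(-\frac2t\sum_{p\in\text{walls}}\bar\alpha_p^2\bar\psi_p^2\Big)\Big].\tag{20}$$
Under $\mathbb E$, the $\square_p\varphi$ are independent centred Gaussians of variance $t$.

**Step 2: factorization of the quartic term.** Use blocks of $a\times b$ plaquettes, where
$$a=\lceil\ell^2\rceil,\qquad b=4\lceil t^{-1/3}\ell^{-2}/4\rceil .$$
Then $\sigma ab\asymp\ell^{2/3}\to\infty$. Let $I$ be the set of the $wb$ wall rows of a block. Define
$$V=\frac1{ab}{\sum}'\alpha_{x,y}^2,\qquad U=\frac1a{\sum_x}'\,\mathrm{Var}_{y\in I}(\psi_{x,y}).$$
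Here Var is the empirical variance, and a prime gives weight $\frac12$ to edges on the block boundary. Both quantities are invariant under reflections of the block.

Call a block *rough* if some rectangle $\mathcal R$ of plaquettes in it has
$$\Big|\sum_{p\in\mathcal R}\square_p\varphi\Big|>\ell^{0.6}\sqrt{t|\mathcal R|}.$$
Under $\mathbb E$, different blocks are rough independently, each with probability at most $2(ab)^2e^{-\ell^{1.2}/2}\le e^{-\ell^{1.1}}$. Since $\ell^{1.1}/ab\gg\sigma$, the event that all blocks are rough has $\Pi_0\le-2\sigma$.

In a block that is not rough, with the origin at its corner,
$$|\alpha_{x,y}-\alpha_{x,0}|\le\Delta_1:=\ell^{0.6}\sqrt{tb}=o(\sqrt{V_0}),$$
$$|\psi_{x,y}-\psi_{0,y}-(\varphi_{x,0}-\varphi_{0,0})|\le\Delta_2:=\ell^{0.6}\sqrt{tab}=o(\sqrt{U_0}).$$
The second bound shows that, in each column, the standard deviation of $\bar\psi_p$ over $I$ is at least $\sqrt U-2\Delta_2$. The first gives $|\bar\alpha_p|\ge(|\alpha_{x,0}|-\Delta_1)_+$. Sum over $y$ and then over $x$, using the triangle inequality in $\ell^2$. This yields
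$$\sum_{p\in\text{walls of the block}}\bar\alpha_p^2\bar\psi_p^2\ge wab\,(\sqrt V-2\Delta_1)_+^2\,(\sqrt U-2\Delta_2)_+^2 .\tag{21}$$

Fix a large integer $M$. Divide $[0,\infty)$ into $M^2$ intervals of length $1/M$ and the half-line $[M,\infty)$. Classify the blocks that are not rough by the intervals $[v_-,v_+)$ and $[u_-,u_+)$ containing $V/V_0$ and $U/U_0$.

There are $(M^2+1)^2$ classes, besides the rough one. By subadditivity, $\Pi_0(\Omega_w)$ is at most the largest rate among the events in which all blocks belong to one class, plus $O(\ln M/ab)=o(\sigma)$.

Fix a class. By (21) and (5), the exponential in (20) contributes a rate at most
$$-\frac\sigma3\,wu_-v_-+o(\sigma).\tag{22}$$
It remains to bound the Gaussian probability that $V\le v_+V_0$ and $U\le u_+U_0$ in all blocks.

**Step 3: entropy of confinement.** Expand $\varphi_{x,y}$ in the orthonormal Neumann cosine modes in $x$, with $k=\pi j/N$. For $k\ne0$, the coefficients $R_k(y)$ are independent Gaussian random walks in $y$, with step variance $t/K(k)$.

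On each strip of $b$ rows, put
$$Q(R)=b\,\mathrm{Var}_{y\in I}\Big(\frac{R(y)+R(y+1)}2\Big).$$
By orthogonality, the constraints imply
$$\sum_k\sum_yK(k)R_k(y)^2\le v_+V_0N^2,\qquad\sum_k\sum_{\text{strips}}Q(R_k)\le u_+U_0N^2 .$$

Apply the exponential Markov inequality with multipliers $\mu/2t$ and $\lambda/2t$, where $\mu=\mu_0/v_+^2$ and $\lambda=\lambda_0/u_+^2$. If $v_+$ or $u_+$ is infinite, omit that constraint. By (5), the prefactor has rate
$$\frac\sigma3\Big(\frac1{v_+}+\frac1{u_+}\Big).\tag{23}$$

Put $k_-=\ell\sqrt\lambda$ and $k_+=b\sqrt\lambda/\ell=o(1)$. All terms in the two sums are nonnegative. We keep only the first sum for $k>k_+$, and only the second for $k_-\le k\le k_+$.

For $k>k_+$, the walk $\sqrt{K(k)}R_k$ has step variance $t$. Apply (13) with $A=1+\mu/2$ and $B=1$. Uniformly in the starting point, the mode contributes at most $C_te^{-N\operatorname{arsinh}(\sqrt\mu/2)}$. These modes form a fraction $1-o(1)$ of the total, so their rate is at most
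$$-(1-o(1))\frac{\sqrt\mu}2=-(1-o(1))\frac{2\sigma}{3v_+}.\tag{24}$$

For $k_-\le k\le k_+$, put $\omega=\sqrt{\lambda/K(k)}$. Then $\omega\to0$ and $b\omega\to\infty$, uniformly in $k$. The form $Q$ depends only on the increments $\xi$ of the walk in its strip, so the strips are independent. If $\Lambda_1\ge\Lambda_2\ge\dots$ are the eigenvalues of $Q$ as a form in $\xi$, then
$$\mathbb Ee^{-\lambda Q/2t}=\prod_j(1+\omega^2\Lambda_j)^{-1/2}.$$

Compare $Q$ with $Q'=\min_c\sum_{y=0}^{b-1}(R(y)-c)^2$, whose nonzero eigenvalues are $1/K(\pi j/b)\ge(b/\pi j)^2$ for $1\le j<b$. Each row $y$ can be assigned to a wall within distance one, in such a way that each wall is used $1/w$ times. Hence $\sqrt Q\ge\sqrt{Q'}-C|\xi|$, and the min–max principle gives
$$\sqrt{\Lambda_j}\ge\frac b{\pi j}-C .$$

Keep only the factors with $j\le b\sqrt\omega$, for which this bound is $(1-o(1))b/\pi j$. In the product
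$$\prod_{j\ge1}\Big(1+\frac{x^2}{\pi^2j^2}\Big)=\frac{\sinh x}x,\qquad x\sim b\omega,$$
the omitted factors contribute only $e^{O(b\omega^{3/2})}$. Therefore $\mathbb Ee^{-\lambda Q/2t}\le e^{-(1-o(1))b\omega/2}$.

Since $\ln(k_+/k_-)\sim\ell/3$, these modes have total rate at most
$$-(1-o(1))\int_{k_-}^{k_+}\frac{\sqrt\lambda}{2k}\frac{dk}\pi=-(1-o(1))\frac{\ell\sqrt\lambda}{6\pi}=-(1-o(1))\frac{2\sigma}{3u_+}.\tag{25}$$

**Step 4: optimization.** Adding (22)–(25), the class has rate at most
$$-\frac\sigma3\Big(\frac1{v_+}+\frac1{u_+}+wu_-v_-\Big)+o(\sigma).$$
Let $t\to0$ and then $M\to\infty$. Consider any sequence of classes along which the bracket stays bounded. The first two terms keep $u_\pm,v_\pm$ away from zero, and the third then keeps $u_-,v_-$ bounded. The two intervals are thus eventually finite and shrink to points.

By the arithmetic–geometric mean inequality, the lower limit of the bracket is at least $3w^{1/3}$. This proves (18). ∎
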